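\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[An action selector and stable cohomotopy]{The action selector of Abbondandolo, Haug and Schlenk is a stable cohomotopy minimax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbondandolo, Haug and Schlenk defined an action selector by asking which solutions of Floer's equation survive every deformation of the equation. We compute this selector for all compactly supported Hamiltonians on $\R^{2n}$, $n\geq 2$: it is the minimax value of the action defined by a stable cohomotopy class. The proof shows that Hamiltonian terms can imitate arbitrary nonlocal perturbations of finite rank.
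\end{abstract}

\maketitle

\section{Introduction}

The 1-periodic orbits of a Hamiltonian $H$ are the critical points of its action functional $\A_H$. An action selector is a rule that picks one critical value of $\A_H$ and depends continuously on $H$. Much of symplectic rigidity, from Gromov's non-squeezing theorem to the existence of periodic orbits near displaceable energy surfaces, follows once such a rule is available, see \cite{AHS,HZ}.

The first selectors, on $\R^{2n}$, are due to Viterbo \cite{Vi} and to Hofer and Zehnder \cite{HZ}. Schwarz \cite{Sch} used Floer homology to define the PSS selector on closed symplectically aspherical manifolds, and Frauenfelder and Schlenk \cite{FS} carried it over to convex ones. Abbondandolo, Haug and Schlenk \cite{AHS} found a definition that involves no algebra. They consider all $s$-dependent Floer equations, given by a Hamiltonian $K$ equal to $H$ for $s\ll0$ and by almost complex structures $J$, and set
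\[
A(H)\,=\,\sup_{(K,J)}\ \inf_{u}\ \lim_{s\to-\infty}\A_H(u(s)),
\]
where $u$ runs over the solutions of finite energy. In their language, the critical levels below $A(H)$ are those that can be shaken off. Fixing an $s$-independent $J$ and varying only $K$ gives a selector $A_J\leq A$. They ask whether $A$ is the PSS selector and whether $A_J=A$, and they leave open the minimum formula of \cite{HLS}, see \cite[\S7]{AHS}.

The difficulty in these questions lies in bounding $A$ from below. Algebraic invariants produce solutions, and hence upper bounds. For a lower bound one needs an equation that has no solution of a given kind.

In this paper we determine $A$ on $\R^{2n}=\C^n$. Split a loop as $x=x^-+x^0+x^+$, where $x^0$ is its mean value and $x^\pm$ are the parts of its Fourier series on which the symplectic area is positive, respectively negative. Call a continuous map $k$ from loops to negative loops \emph{admissible} if it is bounded, and if it depends on and takes values in finitely many Fourier modes. Put
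\[
Z_k:=\{x\in H^{1/2}(\T,\C^n)\mid x^-=k(x)\},\qq\sigma(H):=\sup_{k\ \mathrm{admissible}}\ \inf_{Z_k}\A_H .
\]
This is the level at which the stable cohomotopy class of the projection $x\mapsto x^-$ becomes non-zero on the sublevels of $\A_H$, see Proposition \ref{p:cohomotopy}.

\begin{thm}\label{t:main}
Let $n\geq2$ and $H\in C_c^\infty(\T\times\C^n)$. Then
\[
A(H)\,=\,A_J(H)\,=\,\s(H)
\]
for every compatible almost complex structure $J$ that is standard outside a compact set. The selectors $A(H;B_R)$ of the balls of radius $R$ converge to this number as $R\to\infty$.
\end{thm}

So stable cohomotopy is the only obstruction to shaking off. This is not evident, since $k$ is an arbitrary function of the whole loop, while a Hamiltonian sees one point of the curve at a time. The gap is closed by the following flexibility theorem.

\begin{thm}\label{t:flex}
Let $n\geq2$. For every admissible $k$ and every $\eps>0$ there is $K\in C_c^\infty((0,\infty)\times\T\times\C^n)$ with the following property. If $u\colon[0,\infty)\times\T\to\C^n$ is a bounded solution of
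\[
\partial_su+i\,\partial_tu+\nabla K(s,t,u)=0,
\]
then the loop $x=u(0,\cdot)$ satisfies $\|x^--k(x)\|_{H^1}\leq\eps\,(1+\|x\|_{L^2})$.
\end{thm}

As applications we prove the minimum formula for Hamiltonians supported in disjoint balls. We also show that $A$ equals Viterbo's integral selector, the Euclidean counterpart of the PSS selector, under a condition on the indices of the orbits, and that this condition cannot be dropped. Our results are confined to $\R^{2n}$. We do not determine $A$ on closed manifolds.

Minimax over compact perturbations of a linear subspace goes back to Benci and Rabinowitz \cite{BR}. Stable homotopy obstructions to removing solutions appear in \cite{GG,CJS,BF}. The inequality $A\leq\sigma$ is in their spirit, and we prove it with the Beltrami equation method of Sukhov and Tumanov \cite{ST}. The main new point is the converse. Its last step adapts the generation of Lie brackets by fast oscillations, familiar from ordinary differential equations \cite{KJ}. Local equations with large coefficients are also known to approximate nonlocal ones in homogenization theory \cite{CS}.

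Section \ref{s:not} fixes the notation. Theorem \ref{t:flex} is proved in Section \ref{s:flex} and Theorem \ref{t:main} in Section \ref{s:comp}. Section \ref{s:app} contains the applications, and Section \ref{s:open} some open problems.

\medskip\noindent{\bf Idea of the construction.}
View the half-cylinder as a disc and take $n=2$. Suppose that we want to add the term $\eta\cos(\re\xi(u_1))$ to the boundary value of $u_2$, where $\xi$ is a linear functional and $\eta$ is a negative loop. Fix a point $z_0$ in the disc. If $u_1$ is holomorphic, then $\xi(u_1)$ is almost a linear combination of Taylor coefficients of $u_1$ at $z_0$.

On a tiny annulus around $z_0$ we impose an equation $\db u_2=a(z)\,\bar u_1$. For a suitable $a$, this adds the large constant $\Lambda\,\overline{\xi(u_1)}$ to $u_2$ inside the annulus, and it has almost no effect away from $z_0$. Inside the annulus the nonlocal quantity $\re\xi(u_1)$ can now be read off from the \emph{value} of $u_2$. A second term $\rho(z)\cos(\Lambda^{-1}\re u_2)$, supported there, then produces a pole at $z_0$ that looks like the desired term from the boundary.

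Finitely many such devices imitate any admissible map. It remains to give them compact support and to make them Hamiltonian.

\section{Notations, conventions and known results}\label{s:not}

We use the signs of \cite{AHS}. Thus $\omega(i\xi,\eta)=\langle\xi,\eta\rangle$ is the Euclidean product, $X_H=i\nabla H$, and $J$ is compatible if $\omega(J\cdot,\cdot)$ is a Riemannian metric. Throughout, $n\geq2$, the Hamiltonian $H$ is smooth with compact support, and $C_H:=\max|\nabla H|$.

We write loops as $x=\sum_j\hat x_jz^j$ with $z=e^{-2\pi it}$. Then
\[
\A_H(x)=\pi\sum_j j\,|\hat x_j|^2+\int_\T H(t,x(t))\,dt ,
\]
and $x^-,x^0,x^+$ are the parts with $j<0$, $j=0$, $j>0$. The $L^2$-norm is $\|\cdot\|$ and the $H^1$-norm is $\|\cdot\|_1$. Let $E_N$ be the space of loops with modes $|j|\leq N$, let $E_N^-$ be its negative part, and let $P_N$ be the projection onto $E_N$. An admissible map is of the form $k\circ P_N$ with $k\colon E_N\to E_N^-$ bounded and continuous.

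If $x\in E_N$ has mean value far from the origin, $x^+=0$ and $x^-=k(x)$, then $\A_H(x)\leq0$. Such loops exist by Brouwer's theorem, so $\sigma(H)\leq0$. If $y$ has only modes $j>N$ and $x$ has none of these, then
\begin{equation}\label{e:tail}
\A_H(x+y)\geq\A_H(x)+\pi N\|y\|^2-C_H\|y\|\geq \A_H(x)-C_H^2/N .
\end{equation}

A \emph{deformation} of $H$ consists of a smooth function $K(s,t,x)$ and a smooth family $J^s$ of compatible almost complex structures. Both are independent of $s$ for $s\ll0$ and for $s\gg0$. We require $K=H$ for $s\ll0$, and $(K,J)=(0,i)$ for $x$ outside some ball. Let $\cu(K,J)$ be the set of bounded solutions $u\colon\R\times\T\to\C^n$ of
\begin{equation}\label{e:floer}
\partial_su+J^s(u)\bigl(\partial_tu-X_K(s,t,u)\bigr)=0
\end{equation}
with finite energy $\int|\partial_su|_J^2$. Along every solution
\begin{equation}\label{e:energy}
\frac{d}{ds}\A_{K(s,\cdot,\cdot)}(u(s))=-\int_\T|\partial_su|_J^2\,dt+\int_\T(\partial_sK)(s,t,u)\,dt .
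\end{equation}
For $u\in\cu(K,J)$ put $a^-(u)=\lim_{s\to-\infty}\A_H(u(s))$. The loops $u(s)$ accumulate, as $s\to-\infty$, on orbits of $H$ with this action \cite[Proposition 2.1]{AHS}. We set $A^-(K,J)=\inf a^-(u)$. This number is at most $0$, because distant constants are solutions.

The numbers $A(H)$ and $A_J(H)$ are the suprema of $A^-$ described in the introduction. For fixed $J$ the arguments of \cite[\S\S3--5 and \S7.1.2]{AHS} apply on each large ball, and $A_J$ is the increasing limit of the resulting selectors. Hence $A_J$ is a minimal action selector in the sense of \cite[Definition 5.2]{AHS}. In particular it is continuous and monotone, it takes values in the compact nowhere dense set $\spec(H)$, and it is unchanged if $H$ is translated.

If $J=i$ and $K=\beta(s)H$ with $0\leq\beta\leq1$, then $\partial_su=-\nabla\A_H(u)+(1-\beta)\nabla H$, where $\nabla\A_H$ is the $L^2$-gradient. Therefore
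\begin{equation}\label{e:switch}
\frac{d}{ds}\A_H(u(s))\leq C_H^2 .
\end{equation}

\begin{lem}\label{l:comp}
Let $u$ solve \eqref{e:floer} on $I\times\T$, where $I$ is an interval.
\begin{enumerate}
\item[(i)] At distance at least $1$ from $\partial I$, the derivatives of $u$ are bounded in terms of its energy and of bounds on $K$, $J$ and their derivatives.
\item[(ii)] Assume that $|u-u^0|\leq C$ on $I\times\T$. If for some $s_0\in I$ we have $(K,J)=(0,i)$ on the ball of radius $C+1$ around $u^0(s_0)$, then the mean value $u^0$ is constant on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the usual bubbling argument, see \cite[\S6.4]{HZ}. After a translation in the target, a bubble would be a non-constant holomorphic plane of finite energy for a uniformly tame almost complex structure on $\C^n$, and there is none. For (ii), integrating \eqref{e:floer} over $\T$ shows that the closed set $\{s\mid u^0(s)=u^0(s_0)\}$ is open.
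\end{proof}

The coordinate $z=e^{-2\pi(s+it)}$ identifies $(0,\infty)\times\T$ with the punctured unit disc $\D\setminus\{0\}$, and $\partial_s+i\partial_t=-4\pi\bar z\,\db$. A bounded solution that is holomorphic near the puncture extends over it. We use the Cauchy and Beurling transforms
\[
\cC f(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}\,d^2\zeta,\qquad \cS f=\partial\,\cC f .
\]
Recall from \cite{Ve} that $\db\,\cC f=f$, that $\cS$ is bounded on $L^p$ for $1<p<\infty$ with norm tending to $1$ as $p\to2$, and that $\cC\colon L^p(\D)\to C^0(\overline\D)$ is compact for $p>2$. If $f=\db u$ has compact support in $\D$, then $u=h+\cC f$ with $h$ holomorphic. If $u$ has boundary value $x$, then $h$ and $\cC f$ have boundary values $x^0+x^+$ and $x^-$.

\section{Imitating nonlocal perturbations}\label{s:flex}

\begin{defn}
{\rm A \emph{field} is a smooth map $V\colon\D\times\C^n\to\C^n$ that vanishes for $z$ outside a compact subset of $\{0<|z|<\frac12\}$. A \emph{$V$-disc} is a continuous map $u\colon\D\to\C^n$ with $u=h+\cC(V(\cdot,u))$, where $h$ is in the Hardy space $H^2$. The field $V$ \emph{$\eps$-realizes} the admissible map $k$ if the boundary value $x$ of every $V$-disc satisfies
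\[
\|x^--k(x)\|_1\leq\eps\,(1+\|x\|).
\]}
\end{defn}

We often use the following remark. Let $u_\nu=h_\nu+\cC f_\nu$, with $h_\nu$ bounded in $H^2$, and with $f_\nu$ bounded in $L^4$ and supported in $\{|z|\leq\frac12\}$. Then along a subsequence $u_\nu$ converges locally uniformly, its boundary values converge weakly in $L^2$, and their negative parts converge in $H^1$.

\subsection{Reduction to ridge maps}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and write $x_a$ for the $a$-th coordinate of a loop. A \emph{ridge map} is a finite sum
\begin{equation}\label{e:ridge}
\kappa(x)=\sum_m\cos\bigl(\re\xi_m(x)+\theta_m\bigr)\,\eta_m\,e_{a(m)} .
\end{equation}
Here $\theta_m\in\R$, the function $\eta_m$ is a polynomial in $z^{-1}$ without constant term, and $\xi_m$ is a complex linear function of finitely many Fourier coefficients that does \emph{not} depend on the coordinate $x_{a(m)}$.

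\begin{lem}\label{l:ridge}
For every admissible $k$ and $\eps>0$ there are a ridge map $\kappa$ and $\eps'>0$ such that $\|x^--\kappa(x)\|_1\leq\eps'(1+\|x\|)$ implies $\|x^--k(x)\|_1\leq\eps(1+\|x\|)$.
\end{lem}

\begin{proof}
We store a small copy of each coordinate in unused modes of the next one. Let $k$ be defined on $E_N$, put $b=\sup\|k\|_1$, and choose $R$ with $\eps R/2\geq(n+1)b+2$. Let $\beta$ be the radial retraction onto the $L^2$-ball of radius $R$. Counting $a$ modulo $n$, define
\[
k'_a(x)=k_a(y^a)+\delta z^{-2N-1}\beta(P_Nx_{a-1}),
\]
where $y^a$ is $P_Nx$ with its $a$-th coordinate replaced by $\delta^{-1}P_N(z^{2N+1}x_{a+1})$. We take $\delta>0$ so small that the second summand has $H^1$-norm at most $\min(1,\eps/3)/n$.

Since $n\geq2$, the map $k'_a$ does not depend on $x_a$. Cut it off outside the ball of radius $R$ in its variables, extend it periodically, and approximate uniformly by trigonometric polynomials. For any $\eps'\leq1$ this gives a ridge map $\kappa$ with $\|\kappa\|_1\leq nb+2$ everywhere and $\|\kappa-k'\|_1\leq\eps'$ on $\{\|x\|\leq R\}$.

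Let $x$ satisfy the hypothesis. If $\|x\|\geq R$, the conclusion holds for $\eps'\leq\eps/2$ by the choice of $R$. If $\|x\|\leq R$, then $\|x^--k'(x)\|_1\leq\eps'(R+2)$. The modes $-3N-1\leq j<-N$ of this inequality give $\|y^a-P_Nx\|\leq\eps'(R+2)/\delta$. Since $k$ is uniformly continuous on bounded sets, $\|k'(x)-k(x)\|_1\leq2\eps/3$ for small $\eps'$, and the conclusion follows.
\end{proof}

\subsection{Reading and writing}

\begin{lem}\label{l:device}
For every ridge map $\kappa$ and $\eps>0$ there is a field $V(z,x)=L(z)\bar x+B(z,x)$, with $L(z)$ a complex matrix and $B$ bounded, such that:
\begin{enumerate}
\item[(i)] $V$ $\eps$-realizes $\kappa$.
\item[(ii)] If $\lambda\in[0,1]$ and $u$ is a disc for the field $\lambda L(z)\bar x$, with boundary value $y$, then $\|y^-\|_1\leq\eps\|y\|$. Moreover $y=0$ implies $u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The choices.} For the terms of \eqref{e:ridge} choose disjoint closed discs $\Delta_m\subset\{0<|z|<\frac14\}$, with centers $z_m$ and radius $r$. The Laurent series of $\eta_m$ around $z_m$ converges for $|z-z_m|>|z_m|$. Truncating it, we find polynomials $R_m$ in $(z-z_m)^{-1}$, without constant term and of degree at most $p$, with
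\[
\sum_m\|R_m-\eta_m\|_1\leq\eps/3 .
\]
Put $C_0=\sum_m\sup_{\C\setminus\Delta_m}|R_m|$, and fix $\delta>0$ with $4\delta(1+C_0)\sum_m\|R_m\|_1\leq\eps/3$.

The open set $G_m=\{|z|<\frac34\}\setminus\bigcup_{l\neq m}\Delta_l$ is connected. Computing Fourier coefficients by integrals over $\{|z|=\frac12\}$ makes $\xi_m$ a bounded functional on the Bergman space of holomorphic maps $G_m\to e_{a(m)}^\perp\cong\C^{n-1}$. By the identity theorem, the Taylor coefficients $g_j$ of $g$ at $z_m$ span a dense subspace of the dual space. Hence there are complex linear functionals $\ell_{mj}$ on $\C^n$, vanishing on $e_{a(m)}$, such that
\begin{equation}\label{e:runge}
\xi'_m(g):=\sum_{j=0}^{p'}\ell_{mj}(g_j)\quad\text{satisfies}\quad|\xi_m(g)-\xi_m'(g)|\leq\delta\sup_{G_m}|g| .
\end{equation}
All these data are now fixed. The only remaining parameter is a small $\tau<r/4$, and the constants $C$ below do not depend on it.

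For $j\leq p'$ choose a real function $\alpha_j\in C_c^\infty((1,4))$ whose moments $\mu_{jl}=\int\alpha_j(\varrho)\varrho^l\,d\varrho$ satisfy $\mu_{jj}=-1$ and $\mu_{jl}=0$ for all other $l\in\{0,\dots,p+p'\}$. Put
\[
a_j(\zeta)=\tau^{-2j-2}\,\alpha_j(|\zeta|^2/\tau^2)\,\zeta^{j+1} .
\]
This function is supported in $\{\tau<|\zeta|<2\tau\}$. For $\nu\in\Z$ the integral $\frac1\pi\int a_j\bar\zeta^{\,l}\zeta^\nu\,d^2\zeta$ equals $\tau^{2(l-j)}\mu_{jl}$ if $\nu=l-j-1$, and vanishes otherwise. Let $g=\sum g_l\zeta^l$ be a bounded holomorphic function on $\{|\zeta|<r\}$. Expanding the Cauchy kernel, we obtain
\begin{align}
\cC(a_j\bar g)(\zeta)&=-\sum_{l\leq j}\mu_{jl}\tau^{2(l-j)}\bar g_l\,\zeta^{j-l}=\bar g_j&&\text{for }|\zeta|\leq\tau,\label{e:in}\\
\cC(a_j\bar g)(\zeta)&=\sum_{l>j}\mu_{jl}\tau^{2(l-j)}\bar g_l\,\zeta^{j-l}=O(\tau^{2p+2})\sup|g|&&\text{for }|\zeta|\geq r.\label{e:out}
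\end{align}
In \eqref{e:out} we used $|\mu_{jl}|\leq C4^l$ and $|g_l|\leq r^{-l}\sup|g|$.

Let $\chi\in C_c^\infty(\D)$ be equal to $1$ near $0$, and let $\rho_m=\db\bigl[(1-\chi(\frac{z-z_m}\tau))R_m\bigr]$. This function is supported in $\{|z-z_m|<\tau\}$ and bounded by $C\tau^{-p-1}$, and $\cC\rho_m=R_m$ outside $\Delta_m$. With $\Lambda=\tau^{-2p}$ we define $L=\sum L_m$ and $B=\sum B_m$ by
\begin{align*}
L_m(z)\bar x&=\Lambda\sum_ja_j(z-z_m)\,\overline{\ell_{mj}(x)}\;e_{a(m)},\\
B_m(z,x)&=\rho_m(z)\cos\bigl(\Lambda^{-1}\re x_{a(m)}+\theta_m\bigr)\,e_{a(m)} .
\end{align*}

\emph{The estimates.} Let $u$ be a $V$-disc with boundary value $x$. Write $u=h+\sum(v_m+w_m)$, where $v_m=\cC(L_m\bar u)$ and $w_m=\cC(B_m(\cdot,u))$, and put
\[
Y=\sum_m\sup_{\C\setminus\Delta_m}(|v_m|+|w_m|),\qquad M=1+\|x\|+Y .
\]
On $G_m$ the map $u-v_m-w_m$ is holomorphic and bounded by $2M$. Both $v_m$ and $w_m$ are multiples of $e_{a(m)}$. So the other coordinates of $u$ form a holomorphic map $g$ on $G_m$, bounded by $2M$, with $\xi_m(g)=\xi_m(x)$.

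On the support of $\rho_m$ we have $v_m=\Lambda\,\overline{\xi'_m(g)}\,e_{a(m)}$ by \eqref{e:in}, and $|w_m|\leq C\tau^{-p}$. Hence there
\[
\bigl|\Lambda^{-1}\re u_{a(m)}-\re\xi'_m(g)\bigr|\leq\Lambda^{-1}(2M+C\tau^{-p})\leq C\tau^pM .
\]
Since $\|\rho_m\|_{L^1}\leq C\tau^{1-p}$, this and \eqref{e:out} give, outside $\Delta_m$,
\begin{equation}\label{e:far}
|v_m|\leq C\tau^2M,\qquad\bigl|w_m-\cos(\re\xi_m'(g)+\theta_m)R_m\,e_{a(m)}\bigr|\leq C\tau M .
\end{equation}
Thus $Y\leq C_0+C\tau M$, and $M\leq2(1+C_0)(1+\|x\|)$ for small $\tau$. The functions in \eqref{e:far} are holomorphic outside $\Delta_m$, so these bounds also hold for their $H^1$-norms on the unit circle. With \eqref{e:runge} we get
\[
\|x^--\kappa(x)\|_1\leq\eps/3+2\delta M\sum_m\|R_m\|_1+C\tau M\leq\eps(1+\|x\|)
\]
for small $\tau$. This is (i).

In (ii) the terms $w_m$ are absent, and \eqref{e:out} gives $Y\leq C\tau^2(\|y\|+Y)$. This yields the inequality. If $y=0$, then $h=0$ and $Y=0$. So all the maps $g$ vanish, hence all $v_m$ vanish, and $u=0$.
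\end{proof}

\subsection{Cutting off}

\begin{lem}\label{l:cut}
Every ridge map is $2\eps$-realized by a compactly supported field.
\end{lem}

\begin{proof}
Let $V$ be as in Lemma \ref{l:device}. Choose compactly supported functions $\chi_\nu\colon[0,\infty)\to[0,1]$ with $\chi_\nu=1$ on $[0,\nu]$ and $|\varrho\,\chi_\nu'(\varrho)|\leq1/\nu$. We claim that $\chi_\nu(|x|)V$ works for large $\nu$.

If not, let $u_\nu$ be discs for these fields that violate the estimate, with boundary values $x_\nu$. They are not $V$-discs, so $m_\nu:=\max_{|z|\leq1/2}|u_\nu|>\nu$. Put $\lambda_\nu=\chi_\nu(m_\nu)$. For $0<\varrho\leq m_\nu$,
\[
\varrho\,|\chi_\nu(\varrho)-\lambda_\nu|\leq\frac\varrho\nu\log\frac{m_\nu}\varrho\leq\frac{m_\nu}\nu .
\]
Hence $v_\nu=u_\nu/(m_\nu+\|x_\nu\|)$ satisfies $\db v_\nu=\lambda_\nu L\bar v_\nu+O(1/\nu)$. A subsequence converges to a disc $v$ for a field $\lambda L\bar x$. Let $y_\nu$ and $y$ be the boundary values. Since the estimate is violated and $\kappa$ is bounded,
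\[
\|y^-\|_1\geq2\eps\limsup\|y_\nu\|\geq2\eps\|y\| .
\]
By Lemma \ref{l:device}(ii) we get $y=0$, then $\|y_\nu\|\to0$ and $v=0$. This contradicts $\max_{|z|\leq1/2}|v_\nu|+\|y_\nu\|=1$.
\end{proof}

\subsection{From vector fields to Hamiltonians}

\begin{lem}\label{l:ham}
If a compactly supported field $V$ $2\eps$-realizes $\kappa$, then a field of the form $(4\pi\bar z)^{-1}\nabla K$, with $K$ compactly supported, $3\eps$-realizes $\kappa$.
\end{lem}

\begin{proof}
Put $D=\partial_s+i\partial_t$ and $W=-4\pi\bar zV$, so that $V$-discs solve $Du=W(s,t,u)$. Let $y_1,\dots,y_{2n}$ be real coordinates on $\C^n$, and let $W$ be supported in $\{|y|<R\}$.

Let $f_a$ be the primitive $\int_{-\infty}^{y_a}W_a$, cut off in the slab $R+1\leq y_a\leq R+2$. Choose $\gamma\colon\R\to\R$ with $\gamma''=1$ on $(-\infty,R]$ and $\gamma''=0$ on $[R+1,\infty)$. Let $g_a$ be a function that equals $\gamma(y_a)$ near the support of $f_a$. We take both $f_a$ and $g_a$ with compact support in $\{0<|z|<\frac12\}\times\C^n$. Then
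\[
W=\sum_a\nabla^2g_a\,\nabla f_a .
\]
Define
\[
F(\theta,s,t,y)=\sum_a\Bigl(g_a\cos a\theta-\frac{f_a}a\sin a\theta\Bigr),\qquad F_0=\frac12\sum_a\langle\nabla f_a,\nabla g_a\rangle,\qquad U=\nabla F .
\]
The mean of $-dU\,\partial_\theta U$ over $\theta$ is $\frac12\sum_a(\nabla^2g_a\nabla f_a-\nabla^2f_a\nabla g_a)$. So the mean of $\nabla F_0-dU\,\partial_\theta U$ is $W$. We claim that
\[
K_\nu=-F_0-\sqrt\nu\,(\partial_\theta F)(\nu s,s,t,y)
\]
works for large $\nu$.

Let $u$ be a disc with $Du=-\nabla K_\nu$ and boundary value $x$. It is smooth in $\D$. The map $v=u-\nu^{-1/2}U(\nu s,s,t,u)$ agrees with $u$ for $|z|\geq\frac12$. Differentiate $v$ and substitute $\partial_su=-i\partial_tu-\nabla K_\nu$. This gives
\begin{equation}\label{e:avg}
Dv=\bigl(\nabla F_0-dU\,\partial_\theta U\bigr)(\nu s,s,t,u)+O(\nu^{-1/2})\,(1+|\partial_tv|),
\end{equation}
uniformly in $u$, because $|\partial_tu|\leq2|\partial_tv|+1$ for large $\nu$.

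Write $v=h+\cC f$ with $f=\db v$. The support of $f$ lies in a fixed compact subset of $\{0<|z|<\frac12\}$. By \eqref{e:avg} and the boundedness of $\cS$,
\[
\|f\|_{L^4}\leq C+C\nu^{-1/2}\bigl(\|x\|+\|f\|_{L^4}\bigr).
\]
For large $\nu$, both $\|f\|_{L^4}$ and $\|x^-\|_1$ are therefore at most $C+C\nu^{-1/2}\|x\|$.

Suppose that discs $u_\nu$ violate the $3\eps$-estimate along a sequence $\nu\to\infty$. By the last bound, $\|x_\nu\|$ is bounded, and so is $\|f_\nu\|_{L^4}$. Along a subsequence $v_\nu$, and with it $u_\nu$, converges locally uniformly to a map $u$. By the Riemann--Lebesgue lemma, the right-hand side of \eqref{e:avg} converges weakly to $W(s,t,u)$. So $u$ is a $V$-disc, and its boundary value satisfies
\[
\|x^--\kappa(x)\|_1\geq3\eps\,(1+\liminf\|x_\nu\|)\geq3\eps\,(1+\|x\|).
\]
This contradicts the assumption on $V$.
\end{proof}

Theorem \ref{t:flex} follows by taking $\kappa$ and $\eps'$ from Lemma \ref{l:ridge}, and applying Lemmas \ref{l:cut} and \ref{l:ham} with $\eps'/3$ in place of $\eps$.

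\section{Computation of the selector}\label{s:comp}

\subsection{The lower bound}

\begin{prop}\label{p:lower}
For every $c<\sigma(H)$ there is a deformation $(K,i)$, with $K=0$ for $s\gg0$, such that $a^-(u)>c$ for all $u\in\cu(K,i)$.
\end{prop}

\begin{proof}
Note that $c<0$. Choose $k$ and $\delta>0$ with $c+\delta C_H^2<\inf_{Z_k}\A_H$. Let $K_\nu$ be given by Theorem \ref{t:flex} for $\eps=1/\nu$. Let $\beta\colon\R\to[0,1]$ be $1$ for $s\leq-\delta$ and $0$ for $s\geq0$. Suppose that for every $\nu$ there is $u\in\cu(\beta H+K_\nu,i)$ with $a^-(u)\leq c$. Put $x_\nu=u(0)$. By \eqref{e:switch},
\begin{equation}\label{e:low}
\A_H(x_\nu)\leq c+\delta C_H^2 .
\end{equation}

We show that $x_\nu$ is bounded in $L^2$. For $s\leq0$ we have $|\partial_su+i\partial_tu|\leq C_H$, and $u$ is bounded. Hence
\[
\|u^+(s)\|\leq C_H,\qquad\|u^-(s)\|\leq e^{2\pi s}\|x_\nu^-\|+C_H .
\]
By elliptic estimates, $|u-u^0|\leq C$ for $s\leq s_1:=-1-\log(1+\|x_\nu^-\|)$, with $C$ independent of $\nu$. Orbits of negative action lie in the support of $H$. So Lemma \ref{l:comp}(ii) bounds $|u^0(s_1)|$ independently of $\nu$. Since $|\partial_su^0|\leq C_H$ for $s\leq0$, we obtain
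\[
\|x_\nu^0+x_\nu^+\|\leq C+C\log(1+\|x_\nu^-\|) .
\]
On the other hand $\|x_\nu^--k(x_\nu)\|_1\leq(1+\|x_\nu\|)/\nu$, and $k$ is bounded. These two inequalities bound $\|x_\nu\|$ and $\|x_\nu^-\|_1$.

By \eqref{e:low}, the sequence $x_\nu$ is then bounded in $H^{1/2}$. A subsequence converges to a loop $x$, weakly in $H^{1/2}$ and strongly in $L^2$, and $x_\nu^-\to k(x)$ in $H^1$. Thus $x\in Z_k$ and $\A_H(x)\leq c+\delta C_H^2$, a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{l:disc}
Let $c<A(H)$. There is a pair $(K,J)$ on $[0,\infty)\times\T\times\C^n$, equal to $(0,i)$ outside a compact subset of $\{s>0\}$, such that $\A_H(u(0))>c$ for every bounded solution $u$ of \eqref{e:floer} on $[0,\infty)\times\T$.
\end{lem}

\begin{proof}
Take a deformation $(K,J)$ and a number $c'$ with $c<c'<A^-(K,J)\leq0$. For large $T$, modify $(K,J)$ by fixed homotopies, so that $J=i$ for $s\leq-T+1$, the pair is unchanged on $[-T+2,T]$, and it equals $(0,i)$ for $s\geq T+1$. The Hamiltonian is not modified for $s\leq T$.

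We claim that for large $T$ every bounded solution on $[-T,\infty)\times\T$ has $\A_H(u(-T))>c'$. Otherwise we find solutions $u_T$, for a sequence $T\to\infty$, with $\A_H(u_T(s))\leq c'$ for $-T\leq s\leq s_0$, where $K=H$ for $s\leq s_0$. Their action tends to $0$ as $s\to+\infty$, so their energy is uniformly bounded by \eqref{e:energy}. By Lemma \ref{l:comp}(i) their derivatives are uniformly bounded for $s\geq-T+1$.

If the mean value $u_T^0$ were large somewhere in this range, it would be constant by Lemma \ref{l:comp}(ii). Then $u_T$ would be a holomorphic disc outside the support of $H$, and $\A_H(u_T(-T+1))\geq0$, which is false. So the $u_T$ are uniformly bounded there. A subsequence converges to some $u\in\cu(K,J)$ with $a^-(u)\leq c'$. This contradiction proves the claim.

Finally switch $H$ on in a short interval $(-T-\delta,-T)$, where $\delta C_H^2<c'-c$. Apply \eqref{e:switch} and translate in $s$.
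\end{proof}

\begin{prop}\label{p:upper}
For every $c<A(H)$ there is an admissible $k$ with $\inf_{Z_k}\A_H\geq c$ and with $k(x)=0$ whenever $|x^0|$ is large.
\end{prop}

\begin{proof}
Fix $c<c'<A(H)$, and take $(K,J)$ from Lemma \ref{l:disc} for $c'$. Choose $N$ with $C_H^2/N<c'-c$.

\emph{A fixed point problem.} The matrix $G=-Ji$ is symmetric and positive definite, and \eqref{e:floer} reads
\[
(1+G)(\partial_s+i\partial_t)u+(1-G)(\partial_s-i\partial_t)u=2JX_K .
\]
On the disc it therefore takes the form
\[
\db u=Q(z,u)\,\partial u+V(z,u),
\]
where $Q$ is real linear with $|Q|\leq q<1$, and $Q,V$ have compact support in $\D\times\C^n$. Choose $p>2$ with $q\|\cS\|_{L^p}<1$. Let $\mathscr W$ be the Banach space of continuous maps $w\colon\overline\D\to\C^n$ whose boundary value $w|_\partial$ is a negative loop of class $H^1$.

For $\lambda\in[0,1]$, a holomorphic polynomial $h$ of degree at most $N$, and $w\in\mathscr W$, put
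\[
\Phi_\lambda(h,w)=\cC\,(1-\lambda Q\cS)^{-1}\lambda\,(Q\,\partial h+V)\ \in\mathscr W ,
\]
where $Q$ and $V$ are evaluated at $(z,h+w)$. This map is continuous in $(\lambda,h,w)$, and its image is precompact as long as $\|h^+\|$ is bounded. If $w=\Phi_\lambda(h,w)$, then $u=h+w$ solves $\db u=\lambda(Q\,\partial u+V)$.

For $\lambda=1$ such a solution is smooth, and its boundary value $x$ has $\A_H(x)>c'$. For every $\lambda$ we have $|\db u|\leq q|\partial u|+C$. Hence, for some $c_0>0$,
\[
\A_H(x)\geq\int_\D\bigl(|\partial u|^2-|\db u|^2\bigr)-C\geq c_0\int_\D\bigl(|\partial u|^2+|\db u|^2\bigr)-C\geq c_0\|h^+\|^2-C .
\]
Choose $R$ such that the right-hand side is positive for $\|h^+\|\geq R$. Let $\lambda(h)$ be continuous, equal to $1$ for $\|h^+\|\leq R$ and to $0$ for $\|h^+\|\geq R+1$.

The map $\Phi_{\lambda(h)}(h,w)$ has precompact image. Precompose it, in the variable $w$, with the radial retraction onto a ball containing this image, and call the result $\Phi$. Its fixed points are unchanged, and all of them satisfy
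\begin{equation}\label{e:fix}
\A_H((h+w)|_\partial)>c' .
\end{equation}
Moreover $\Phi=0$ for $h$ outside a compact set, since $Q$ and $V$ vanish along $h+w$ if $|h^0|$ is large while $h^+$ and $w$ are bounded.

\emph{Reduction to finite dimensions.} Approximate $\Phi$ uniformly by a bounded continuous map $\Psi$ that also vanishes for $h$ outside a fixed compact set. We let $\Psi$ take values in a finite dimensional subspace $\mathscr F\subset\mathscr W$ whose elements have boundary values in some $E_{N'}^-$, with $N'\geq N$. By compactness, the fixed points of $\Psi$ still satisfy \eqref{e:fix} if the approximation is good enough.

Let $\iota$ be a linear embedding of $\mathscr F$ into the trigonometric polynomials with modes $j<-N'$. Let $\iota'$ be the orthogonal projection onto its image, followed by $\iota^{-1}$. For $\delta>0$ define
\[
k(x)=w|_\partial+\delta\,\iota(w),\qquad\text{where } w=\Psi\bigl(h,\delta^{-1}\iota'(x)\bigr),\quad h=P_N(x^0+x^+).
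\]
This map is admissible and vanishes for large $|x^0|$. If $x\in Z_k$, then $\delta^{-1}\iota'(x)=w$, so $w=\Psi(h,w)$. Furthermore $x=(h+w)|_\partial+\delta\,\iota(w)+y$, where $y$ has only modes $j>N$. By \eqref{e:fix} and \eqref{e:tail}, $\A_H(x)\geq c'-O(\delta)-C_H^2/N$. This is at least $c$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The two propositions give $\sigma\leq A_i\leq A\leq\sigma$.

Now let $J$ be standard outside a compact set. Take $c<\sigma(H)$ and $K$ as in Proposition \ref{p:lower}, and let $J_a$ be the translate of $J$ by $a\in\C^n$. Suppose that $u\in\cu(K,J_a)$ has $a^-(u)\leq c$. Its energy, and hence its derivatives, are bounded independently of $a$. For large $|a|$ there is a wide spherical shell that separates the support of $K$ from that of $J_a-i$. By Lemma \ref{l:comp}(ii), the mean value $u^0$ cannot enter this shell. So $u\in\cu(K,i)$, which is impossible. Thus $A_{J_a}(H)\geq c$. By translation invariance $A_{J_a}(H)=A_J(H)$, and so $\sigma\leq A_J\leq A=\sigma$.

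It remains to compare with the selectors of the balls. Let $\lambda$ be the radial Liouville form. Near $\partial B_R$, the almost complex structures of \cite[\S4]{AHS} satisfy $d|x|^2\circ J=\theta\lambda$ for a certain constant $\theta>0$. The structure $i$ satisfies the same identity with another constant. On a spherical shell one can interpolate between two such structures, with $\theta$ a positive function of $|x|$. An increasing function of $|x|$ is then plurisubharmonic on the shell, and by the proof of \cite[Lemma 4.1]{AHS} no non-constant bounded solution enters it.

We can therefore extend deformations from $B_R$ to $\C^n$, and restrict a given deformation on $\C^n$ to all large balls, without changing the non-constant solutions. This gives $A(H;B_R)\leq A(H)$ and $\liminf_{R\to\infty}A(H;B_R)\geq A(H)$. \qed

\subsection{An equivalent definition}
For large $N$ let $F_N\colon E_N\to\R$ be the Lyapunov--Schmidt reduction of $\A_H$, see \cite{AZ}. That is, $F_N(x)=\A_H(x+y)$, where $y\perp E_N$ is the unique critical point of $\A_H(x+\cdot)$. The critical points of $F_N$ correspond to the 1-periodic orbits of $H$, with the same critical values. The difference $\nabla F_N(x)-i\dot x$ is bounded, and $|F_N-\A_H|\leq C_H^2/N$ on $E_N$.

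If $\|\nabla F_N(x)\|\leq1$ and $x$ is large, then the loop $x$ avoids the support of $H$, and $|F_N(x)|\leq\|\nabla F_N(x)\|^2$. So for $c<0$ the gradient is bounded away from zero on $X^c:=\{F_N\leq c\}$ outside a compact set.

Let $P^-\colon E_N\to E_N^-$ be the projection. Fix $b$ below $\spec(H)$ and below the infimum of $F_N$ on $\ker P^-$, and set
\[
\sigma_N(H)=\sup\{c<0\mid P^-|_{X^b}\text{ extends to a continuous map }X^c\to E_N^-\setminus\{0\}\}.
\]
The condition says that the cohomotopy class of $P^-\colon(X^c,X^b)\to(E_N^-,E_N^-\setminus\{0\})$ vanishes. By the homotopy extension theorem it does not depend on $b$. Letting $N$ grow stabilizes this class.

\begin{prop}\label{p:cohomotopy}
$\sigma(H)=\lim_{N\to\infty}\sigma_N(H)$.
\end{prop}

\begin{proof}
Let $k$ be admissible, let $N$ be large, and let $c<\inf_{Z_k}\A_H-C_H^2/N$. Then $P^--k$ has no zero on $X^c$. For very negative $b$, none of the maps $P^--\lambda k$, $0\leq\lambda\leq1$, vanishes on $X^b$. By homotopy extension $\sigma_N\geq c$. Hence $\liminf\sigma_N\geq\sigma$.

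Conversely, let $G$ be a nowhere vanishing extension to $X^c$, and let $\varphi$ be the time-$T$ map of the flow of $-\nabla F_N$. By the gradient bound, $\varphi(X^c)\setminus X^b$ is relatively compact for large $T$. So $P^--G$ is bounded on $\varphi(X^c)$, and it extends from there to a bounded continuous map $k'$ on $E_N$. Variation of constants gives
\[
(P^--k')\circ\varphi=e^{-Ti\partial_t}(P^--k)
\]
with $k$ bounded. The map $P^--k$ has no zero on $X^c$. By \eqref{e:tail}, $\sigma\geq c-2C_H^2/N$.
\end{proof}

\section{Three applications}\label{s:app}

\subsection{The minimum formula}

\begin{thm}
If $H_1$ and $H_2$ are supported in disjoint symplectically embedded closed balls in $\C^n$, then $A(H_1+H_2)=\min\{A(H_1),A(H_2)\}$.
\end{thm}

\begin{proof}
Shrinking both balls by their Liouville flows multiplies all three numbers by the same factor \cite[Lemma 5.5]{AHS}. We may thus assume that the supports lie in the interiors of disjoint Euclidean balls.

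Let $F\geq H_2$ be a radial, non-increasing function supported in the second ball. For $\lambda\in[0,1]$ we have $\spec(\lambda F)\subset[0,\infty)$. Since $A\leq0$, the number $A(H_1+\lambda F)$ lies in $\spec(H_1)$, and so it does not depend on $\lambda$. Hence $A(H_1+H_2)\leq A(H_1+F)=A(H_1)$, and likewise for $H_2$.

For the converse, put $H^a=H_1+H_2(\cdot,\cdot-a)$, where $a$ moves the second ball straight away from the first. The spectrum of $H^a$ does not depend on $a$, and so neither does $A(H^a)$. Given $c<\min_jA(H_j)$, take $k_1,k_2$ from Proposition \ref{p:upper} and put $k(x)=k_1(x)+k_2(x-a)$.

Let $x\in Z_k$ with $\A_{H^a}(x)\leq0$. Then $\|x-x^0\|$ is bounded independently of $a$. Suppose that $|x^0-a|\geq|a|/2$. For large $|a|$ we get $x\in Z_{k_1}$. By Chebyshev's inequality, $x$ spends time $O(|a|^{-2})$ in the second support. Thus $\A_{H^a}(x)\geq c-O(|a|^{-2})$. The case $|x^0|\geq|a|/2$ is symmetric. Let $|a|\to\infty$ and apply Theorem \ref{t:main}.
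\end{proof}

\subsection{Equality with Viterbo's selector}
Let $d=\dim_\R E_N^-$ and let $R$ be a ring. Define $\sigma_R(H)$ as the supremum of those $c<0$ for which the generator of $H^d(E_N^-,E_N^-\setminus\{0\};R)$ pulls back to zero in $H^d(X^c,X^b;R)$. By the Thom isomorphism this is independent of large $N$. It is Viterbo's lower selector \cite{Vi}, computed from the generating function $F_N$. Proposition \ref{p:cohomotopy} gives $A\leq\sigma_\Z\leq\sigma_R$.

The \emph{relative index} of an orbit is its Morse index for $F_N$ minus $d$. A non-degenerate minimum of a $C^2$-small autonomous Hamiltonian has relative index $0$.

\begin{thm}\label{t:hopf}
Assume that for every 1-periodic orbit of $H$ with negative action, the sum of the relative index and the nullity is at most $0$. Then $A(H)=\sigma_\Z(H)$.
\end{thm}

\begin{proof}
Let $c<\sigma_\Z(H)$ be a regular value. The critical set of $F_N$ in $X^c$ is compact. After a $C^2$-small perturbation near this set, $F_N$ has only non-degenerate critical points of index at most $d$ in $X^c$. So $(X^c,X^b)$ is homotopy equivalent to a relative CW complex of dimension at most $d$. By Hopf's theorem, the only obstruction to extending $P^-\colon X^b\to E_N^-\setminus\{0\}\simeq S^{d-1}$ is the class in $H^d(X^c,X^b;\Z)$, which vanishes. Hence $\sigma_N\geq c$ for all large $N$.
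\end{proof}

\subsection{The selector sees the Hopf map}
A single orbit of relative index $1$ can destroy this equality, so cohomotopy cannot be replaced by cohomology in Theorem \ref{t:main}.

\begin{prop}
For $n\geq5$ there is $H$ such that $A(H)<\sigma_R(H)$ for every ring $R$.
\end{prop}

\begin{proof}
Write $x=(x',x'')\in\C^2\times\C^{n-2}$ and $q=\pi(|x''|^2-|x'|^2)$. Let $\eta\colon S^4\to S^3$ be a smooth representative of the suspended Hopf map. Embed $\R^5$ by
\[
\jmath(y)=\bigl(\theta(|y|)\,\eta(y/|y|),\,y/2\bigr)\in\C^2\times\R^5\subset\C^n,
\]
where $0\leq\theta(r)\leq r$, $\theta=0$ near $0$, and $\theta(r)=r$ for $r\geq\frac12$. Then $\jmath(y)$ lies in $\{q\leq-3\pi/4\}$ exactly for $|y|\geq1$, and the image of the unit ball is attached transversally to this sublevel. Thicken it to a handle. This yields a smooth function $g$, equal to $q$ outside a ball $B$ around $0$, and numbers $c'<c$ with the following properties: $g\circ\jmath\leq c'$, and $g$ has exactly one critical point in $\{g\leq c\}$, which is non-degenerate of index $5$.

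For large $a$ choose $f$ with $f(r)=r-a$ for $r\leq a-1$, with $0<f'\leq1$ on $[0,a+1)$, and with $f=0$ on $[a+1,\infty)$. For small $\eps>0$ put
\[
H(t,x)=f\bigl(\pi|x'|^2+\eps q(x)\bigr)+\eps\,(g-q)(e^{-2\pi it}x',x'') .
\]
Orbits that avoid $B$ have rotation numbers in $[0,1)$, so the 1-periodic ones are constant and have action $0$. Orbits that meet $B$ stay for time $1$ in the region where $f'=1$. In the rotating frame they are orbits of $\eps g$. So for small $\eps$ the 1-periodic ones are the loops $\hat v(t)=(e^{2\pi it}v',v'')$ with $dg(v)=0$, and their action is $\eps g(v)-a$.

Let $E'\subset E_N^-$ be the orthogonal complement of the loops $(e^{2\pi it}v',0)$. It has codimension $4$. At $\eps=0$ the Hessian of the action is $i\partial_t$ plus $2\pi$ times the projection onto $\C^2$. Its negative space in $E_N$ is $E'$, and its kernel consists of the loops $\hat v$. Hence for small $\eps$ the relative index of $\hat v$ is the Morse index of $v$ minus $4$. Up to the level $\eps c-a$ there is thus a single cell, of dimension $d+1$. Therefore $\sigma_R(H)\geq\eps c-a$.

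Now consider $\psi(y,w)=\widehat{\jmath(y)}+w$ for $(y,w)\in\R^5\times E'$. From $f(r)\leq r-a$ we get
\[
\A_H(\psi(y,w))\leq\eps g(\jmath(y))-a-\|w\|^2+C\eps\|w\|\leq\eps c'-a+C\eps^2 ,
\]
with $C$ independent of $N$. Let $k$ be admissible and defined on $E_N$. The map $(P^--k)\circ\psi$ is at bounded distance from the cone over an iterated suspension of $\eta$. No such suspension is null-homotopic, so this map has a zero. Thus the image of $\psi$ meets $Z_k$, and $A(H)=\sigma(H)\leq\eps c'-a+C\eps^2<\eps c-a$ for small $\eps$.
\end{proof}

\section{Further directions and open problems}\label{s:open}

\subsection{Closed manifolds}
The devices of Lemma \ref{l:device} move the curve by an amount that is large compared with its boundary loop. A closed manifold does not offer this room. Is $A$ nevertheless a stable cohomotopy minimax on every closed symplectically aspherical manifold of dimension at least four, and is $A_J$ independent of $J$ there?

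\subsection{Other max-min invariants}
Hutchings' capacities \cite{Hu} are also defined by a supremum over equations of an infimum over solutions. There the perturbations are almost complex structures that do not depend on the domain. It would be interesting to know whether an analogue of Theorem \ref{t:flex} holds for such perturbations, or for discs with Lagrangian boundary conditions.

\end{document}
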